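# Nonlocal diffusion with free boundaries beyond the KPP condition: dichotomy, convergence to the semi-wave, and exact front position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the spreading–vanishing dichotomy of Cao, Du, Li and Li and remove its KPP hypothesis. The dichotomy holds for every nondegenerate monostable reaction if vanishing is understood in $L^1$; its uniform version can fail. For every kernel with finite first moment, and for monostable, ignition and bistable reactions, we prove that spreading solutions converge uniformly to a semi-wave. A scalar ODE locates the free boundaries up to a constant plus $o(1)$. For kernels with infinite first moment we obtain an exact acceleration law under a mild condition on the tail.

## 1. Introduction and results

Let $J\ge0$ be continuous, bounded and even, with $J(0)>0$ and $\int_{\mathbb R}J=1$. Put $K(y)=\int_y^\infty J$ for $y\in\mathbb R$. For $d,\mu>0$, the model of [1] is

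$$
\begin{cases}
u_t=d(J*u-u)+f(u), & g(t)<x<h(t),\\
u=0, & x\notin(g(t),h(t)),\\
h'=\mu\int_g^hK(h-x)u\,dx,\qquad g'=-\mu\int_g^hK(x-g)u\,dx.
\end{cases}\tag{1}
$$

Here $h(0)=-g(0)=h_0$, and $u(0,\cdot)=u_0$ is continuous, positive in $(-h_0,h_0)$ and zero elsewhere. Throughout, $f$ is locally Lipschitz, $f(0)=f(1)=0$, and $f<0$ on $(1,\infty)$. Then (1) has a unique global solution [1]. We say that it *spreads* if $u\to1$ locally uniformly as $t\to\infty$.

We use two hypotheses.

- **(H1)** $f>0$ on $(0,1)$, and $f'(0)$ exists and is positive.
- **(H2)** $f\in C^1$, $f'(1)<0$, and for some $\theta\in[0,1)$ we have $f\le0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$.

Hypothesis (H2) covers monostable (possibly degenerate), ignition and bistable reactions.

Under (H1), put $\ell^*=0$ if $f'(0)\ge d$. Otherwise let $\ell^*$ be the length of an interval $I$ on which $\varphi\mapsto d\int_IJ(\cdot-y)\varphi(y)\,dy+(f'(0)-d)\varphi$ has principal eigenvalue zero.

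### Previously known results

All the following results assume the KPP condition that $f(s)/s$ is decreasing.

- Cao, Du, Li and Li [1] proved that either the solution spreads, or its range $[g,h]$ stays bounded and $u\to0$ uniformly. Spreading occurs if $2h_0\ge\ell^*$, and otherwise exactly when $\mu$ exceeds a threshold.
- Du, Li and Zhou [2] proved that $h(t)/t$ tends to the speed $c_0$ of a semi-wave if $\int_0^\infty xJ<\infty$, and to infinity otherwise.
- Du and Ni [3, 4] proved, for smoother $f$, that if $\int x^2J<\infty$ then $h-c_0t=O(1)$ and $u$ is asymptotically trapped between two shifts of the semi-wave. For $J\asymp|x|^{-\gamma}$ they obtained the orders $c_0t-h\asymp\log t$ when $\gamma=3$, and $c_0t-h\asymp t^{3-\gamma}$ when $2<\gamma<3$.
- Du and Ni [5] found the exact acceleration rates for $J\sim\lambda|x|^{-\gamma}$ with $1<\gamma\le2$, and for $J\sim\lambda|x|^{-1}(\log|x|)^{-\gamma}$ with $\gamma>1$.

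For local diffusion, convergence to the semi-wave is due to Du, Matsuzawa and Zhou [6]. To my knowledge it was not known for (1), even for $f=u(1-u)$ and compactly supported $J$.

### New results

**Theorem 1 (dichotomy).** *Assume (H1).*

*(a) Either the solution spreads, or $h(t)-g(t)<\ell^*$ for all $t$ and $\|u(t)\|_{L^1}\to0$. In the second case $u\to0$ uniformly, provided $f(s)<ds$ for all $s>0$. For each $u_0$ there is $\mu^*\in[0,\infty)$ such that spreading occurs exactly when $\mu>\mu^*$.*

*(b) Uniform vanishing can fail. Let $J$ be constant near $0$, let $f\in C^1$ with $f'(0)<d$, and suppose that $f(s)-ds$ has a smallest positive zero $s_*$, with $f'(s_*)>d$. For every $\mu$ and all small $h_0$ there is $\sigma>0$ such that the solution with $u_0=\sigma(1-|x|/h_0)_+$ has bounded range and satisfies $u(t,0)\to s_*$.*

An example for (b) is $d=1$, $f(s)=s(1-s)(\frac12+4s)$. In the KPP case, $f'(0)<d$ implies $f(s)<ds$, so (a) contains the dichotomy of [1].

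The main result describes the spreading alternative. Consider

$$
c\phi'=d(J*\phi-\phi)+f(\phi)\ \text{ on }[0,\infty),\qquad \phi=0\ \text{ on }(-\infty,0],\tag{2}
$$

for $\phi\in C(\mathbb R)\cap C^1([0,\infty))$. A *profile* is a nondecreasing solution with $\phi(\infty)=1$. Put $Q(\ell)=\int_\ell^\infty K$, so that $Q(0)=\int_0^\infty xJ$.

**Theorem 2 (convergence to the semi-wave).** *Assume (H2) and $\int_0^\infty xJ<\infty$, and let $(u,g,h)$ be any spreading solution.*

*(a) There is $c_*\in(0,\infty]$ such that a profile $\phi_c$ with speed $c>0$ exists exactly when $c<c_*$, and it is unique. The function $F(c)=\int_0^\infty K\phi_c$ is $C^1$ and nonincreasing, and $c=\mu F(c)$ has a unique root $c_0$.*

*(b) For large $\ell$ and large $r(0)$, define $S(\ell)$ and $r(t)$ by*

$$
S(\ell)=\mu\big[F(S(\ell))-Q(\ell)\big],\qquad r'=S(2r).\tag{3}
$$

*Then $h(t)-r(t)$ and $g(t)+r(t)$ have finite limits, $h'\to c_0$, $g'\to-c_0$, and*

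$$
\sup_{x\ge0}|u(t,x)-\phi_{c_0}(h(t)-x)|+\sup_{x\le0}|u(t,x)-\phi_{c_0}(x-g(t))|\longrightarrow0 .
$$

*(c) The difference $h(t)-c_0t$ has a finite limit if and only if $\int x^2J<\infty$. Otherwise*

$$
c_0t-h(t)\sim\frac{A}{2c_0}\int_0^{2c_0t}Q(\ell)\,d\ell,\qquad A=\frac{\mu}{1-\mu F'(c_0)}.
$$

*The same holds for $-g$.*

For example, if $J\sim\lambda|x|^{-\gamma}$, then $c_0t-h(t)$ is asymptotic to

$$
\frac{A\lambda}{4c_0}\log t\quad(\gamma=3),\qquad
\frac{A\lambda(2c_0)^{2-\gamma}}{(\gamma-1)(\gamma-2)(3-\gamma)}\,t^{3-\gamma}\quad(2<\gamma<3).
$$

**Theorem 3 (acceleration).** *Assume (H1) and $\int_0^\infty xJ=\infty$, and put $P(\ell)=\int_0^\ell K$. Suppose that for some $k>1$,*

$$
\frac{P(x)}{x}\,\log\int_x^{kx}J\longrightarrow0\qquad(x\to\infty).\tag{4}
$$

*Then every spreading solution satisfies*

$$
\int_1^{2h(t)}\frac{d\ell}{P(\ell)}\sim2\mu t,
$$

*and the same holds for $-g$.*

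Condition (4) holds for all the kernels of [5] listed above. It also holds whenever $x^{-N}\le J(x)\le x^{-1-\alpha}$ for large $x$ and some $N,\alpha>0$, so $J$ need not have any asymptotic form. As another example, $J\sim\lambda x^{-2}/\log x$ gives $h\sim\mu\lambda\,t\log\log t$.

We do not classify the non-spreading solutions when (H1) fails.

**Method.** The barriers adapt those of Fife and McLeod [7]; see also [6]. Sums of two semi-waves appear in [3, 4], and Section 6 uses a squeezing idea in the spirit of Chen [8]. The main new ingredient is to let the speed of the profile vary according to (3). This absorbs the only error term that need not be integrable in time.

## 2. Preliminaries

Fix $j,\rho>0$ with $J\ge j$ on $[-\rho,\rho]$. The symbol $o(1)$ refers to $t\to\infty$ and is uniform in $x$. Under (H2) we extend $f$ to a $C^1$ function on $\mathbb R$.

We use two facts from [1].

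- *Maximum principle* (Lemma 2.2). On an expanding interval $I(t)$, if $w_t\ge d\int_{I(t)}J(x-y)w(t,y)\,dy+\alpha w$ with $\alpha$ bounded, and $w\ge0$ initially and at the endpoints, then $w\ge0$.
- *Comparison* (Theorem 3.1). The functions $u,h,-g$ are nondecreasing with respect to the initial data, $\mu$ and $f$.

In particular $u\le\bar u(t)$, where $\bar u'=f(\bar u)$ and $\bar u(0)=1+\|u_0\|_\infty$. We have $\bar u\downarrow1$, exponentially fast under (H2).

**Lemma 4.** *Let $a'<0<b'$ for $t\ge T$, and let $V,V_t$ be continuous for $a(t)\le x\le b(t)$. Put*

$$
\mathcal R=V_t-d\int_a^bJ(x-y)V(t,y)\,dy+dV-f(V),
$$

$$
\mathcal B_+=b'-\mu\int_a^bK(b-x)V\,dx,\qquad \mathcal B_-=-a'-\mu\int_a^bK(x-a)V\,dx .
$$

*(i) Suppose $V\ge0$, $\mathcal R\ge0$ and $\mathcal B_\pm>0$. If $[g,h]\subset(a,b)$ and $u\le V$ on $[a,b]$ at time $T$, this remains true for $t\ge T$. One may take $a\equiv-\infty$ and omit $\mathcal B_-$.*

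*(ii) Suppose $V\le0$ at $x=a,b$, $\mathcal R\le0$ and $\mathcal B_\pm<0$. If $[a,b]\subset(g,h)$ and $u\ge V$ on $[a,b]$ at time $T$, this remains true for $t\ge T$.*

*Proof.* Up to the first contact of the boundaries, the maximum principle on the smaller interval orders $u$ and $V$. In case (i), a first contact $h=b$ would give $b'\le h'\le\mu\int_a^bK(b-x)V\,dx<b'$. In case (ii) it would give $b'\ge h'\ge\mu\int_a^bK(b-x)V\,dx>b'$. The left boundary is treated in the same way. ∎

**Lemma 5.** *Let $I$ be a compact interval, $0<\tau\le1$ and $C,\varepsilon\ge0$. Let $w$ be continuous on $[s,s+\tau]\times I$ and Lipschitz in $t$, with*

$$
w\ge-\varepsilon,\qquad w_t\ge d\int_IJ(x-y)w(t,y)\,dy-Cw-\varepsilon .
$$

*Then $w(s+\tau,\cdot)\ge\kappa\int_I|w(s,y)|\,dy-C'\varepsilon$ on $I$. The constants $\kappa,C'>0$ depend only on $J,d,C$ and on positive upper and lower bounds for $\tau$ and $|I|$.*

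*Proof.* Let $\mathcal A\varphi=d\int_IJ(\cdot-y)\varphi(y)\,dy$. The function $z=e^{C(t-s)}(w+\varepsilon e^{(d+1)(t-s)})$ satisfies $z\ge0$ and $z_t\ge\mathcal Az$. Repeated integration gives $z(s+\tau)\ge\tau^n\mathcal A^nz(s)/n!$.

Split $I$ into $n$ equal pieces of length at most $\rho/2$. Integrating along a chain of equal or adjacent pieces shows that the kernel of $\mathcal A^n$ is at least $(dj)^n(|I|/n)^{n-1}$. Since $z(s)\ge|w(s)|-\varepsilon$, the claim follows. ∎

**Continuous dependence.** With $\ell=h-g$, integration of (1) gives

$$
\frac{d}{dt}\Big(\int u+\frac d\mu\,\ell\Big)=\int f(u).
$$

Take two solutions with the same $h_0$, with $\mu_1\le\mu_2$ and with $u_1(0)\le u_2(0)$. Both terms of $Z=\int(u_2-u_1)+\frac d{\mu_2}(\ell_2-\ell_1)$ are nonnegative, and

$$
Z(t)\le Z(0)+d(\mu_1^{-1}-\mu_2^{-1})\,\ell_1(t)+C\int_0^tZ .
$$

By Gronwall's inequality, $\ell(t)$ and $u(t)\in L^1$ depend continuously on $\mu$ and on the amplitude of $u_0$, locally uniformly in $t$. So does $J*u$, and hence, by its ODE, so does $u(t,0)$.

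## 3. Proof of Theorem 1

**(a)** Put $\chi(s)=\inf_{0<y\le s}f(y)/y$ and $f_\varepsilon(s)=s\chi(s)-\varepsilon s^2\le f(s)$. For $0<s<s'$ in a bounded set, $0\le\chi(s)-\chi(s')\le C(s'-s)/s$, so $f_\varepsilon$ is locally Lipschitz. Moreover $f_\varepsilon(s)/s$ is strictly decreasing, $f_\varepsilon'(0)=f'(0)$, and the positive zero $v_\varepsilon$ of $f_\varepsilon$ tends to $1$ as $\varepsilon\downarrow0$. Thus Theorems 1.2 and 1.3 of [1], recalled in Section 1, apply to $f_\varepsilon$ with the same $\ell^*$ and with limit state $v_\varepsilon$.

If $h(T)-g(T)\ge\ell^*$ for some $T$, comparison gives $\liminf u\ge v_\varepsilon$ locally uniformly, for every $\varepsilon$. Since $u\le\bar u$, the solution spreads. So spreading is equivalent to $h-g>\ell^*$ at some time. The set of $\mu$ for which this happens is open and upward closed. It is nonempty, by comparison with $f_\varepsilon$. This gives $\mu^*$.

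Suppose $h-g<\ell^*$ for all $t$, and put $m(t)=\|u(t)\|_{L^1}$. Lemma 5 gives $u(s+1,\cdot)\ge\kappa m(s)$ on $[g(s),h(s)]$. Since $h(s+1)-h(s)\to0$, it follows that $h'(s+1)\ge\kappa' m(s)$ for large $s$. Thus $m$ is integrable. It is also Lipschitz, so $m\to0$.

Consequently $J*u\to0$ uniformly, and $u_t=f(u)-du+o(1)$. If $f(s)<ds$ for all $s>0$, then $f(s)-ds$ has a negative maximum on each interval $[\varepsilon,\bar u(0)]$, so $u\to0$ uniformly.

**(b)** Let $G(s)=f(s)-ds$. Choose $s_0\in(0,s_*)$ and $\nu>0$ with $G'\ge\nu$ on $[s_0,s_*]$ and $G(s)\le-2\nu s$ on $[0,s_0]$. Choose $\ell_0>0$ with $J=J(0)$ on $[-\ell_0,\ell_0]$ and $dJ(0)\ell_0s_*\le\nu s_0$.

Suppose that $h-g\le\ell_0$ and $u(t,0)\le s_*$ on $[0,T]$. On this interval all points of the range obey the same ODE,

$$
u_t=G(u)+dJ(0)\,m(t).
$$

Hence $u(t,x)\le u(t,0)\le s_*$. The forcing term is then at most $\nu s_0$, so $u(\cdot,x)$ cannot cross $s_0$ upwards.

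If $u(t,x)>s_0$, then $u(\cdot,x)>s_0$ on all of $[0,t]$. In that case $\sigma>s_0$ and

$$
s_*\ge u(t,0)-u(t,x)\ge e^{\nu t}s_0|x|/h_0 .
$$

Therefore $|\{u(t,\cdot)>s_0\}|\le Ch_0e^{-\nu t}$. Integrating the ODE in $x$ gives

$$
m'\le-\nu m+Ch_0e^{-\nu t},
$$

with $C$ independent of $\sigma,h_0,T$. Since $m(0)\le s_*h_0$ and $(h-g)'\le\mu m$, we obtain $h(T)-g(T)\le(2+C\mu)h_0$. Take $h_0$ so small that this is less than $\ell_0$. By continuity, $h-g<\ell_0$ for as long as $u(t,0)\le s_*$.

Let $E_+$ be the set of $\sigma>0$ for which $u(t,0)>s_*$ at some time. Let $E_-$ be the set for which $u(t,0)<s_0$ at some time. Both are open and nonempty.

They are also disjoint. Since $u_t\ge G(u)$, a value above $s_*$ stays above $s_*$. If instead $u(t,0)<s_0$ occurs first, then by the above it never crosses $s_0$ afterwards.

So some $\sigma$ lies in neither set. For this $\sigma$ the range is bounded, $m\to0$, and $s_0\le u(t,0)\le s_*$ for all $t$. Since $G<0$ on $[s_0,s_*)$, this forces $u(t,0)\to s_*$. ∎

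## 4. Profiles: proof of Theorem 2(a)

In Sections 4–6 the hypotheses of Theorem 2 hold. Fix $\delta\in(0,\frac12)$ and $\beta>0$ with $f'\le-\beta$ on $[1-\delta,1+\delta]$.

**Step 1: the maximal solution.** Choose $\Lambda>d$ so that $(\Lambda-d)s+f(s)$ is strictly increasing on $[0,2]$. Put

$$
N\psi=dJ*\psi+(\Lambda-d)\psi+f(\psi),\qquad
\mathcal T_c\psi(y)=\int_0^{y_+/c}e^{-\Lambda s}N\psi(y-cs)\,ds .
$$

The solutions of (2) with values in $[0,2]$ are the fixed points of the order-preserving map $\mathcal T_c$.

Let $\psi_0=2\cdot\mathbf 1_{(0,\infty)}$ and $\psi_{n+1}=\mathcal T_c\psi_n$. By induction, $\psi_n$ is nondecreasing in $y$ and nonincreasing in $n$ and $c$. The limits $M_n=\psi_n(\infty)$ satisfy $M_{n+1}=M_n+f(M_n)/\Lambda$, so $M_n>1$ and $M_n\downarrow1$.

Hence $\phi_c:=\lim_n\psi_n\le1$ is the maximal solution of (2) with values in $[0,2]$. It may be zero. It is nondecreasing in $y$ and nonincreasing in $c$.

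**Step 2: properties.** A nonzero solution $\psi\ge0$ of (2) is positive on $(0,\infty)$. Indeed, at an interior zero we have $\psi'=0$ and hence $J*\psi=0$, so the zero set is both open and closed in $(0,\infty)$.

Suppose $\phi_c\not\equiv0$. Because $J$ is even,

$$
(J*\phi_c-\phi_c)(y)=\frac{d}{dy}\int_0^\infty K(z)\,[\phi_c(y+z)-\phi_c(y-z)]\,dz .
$$

Integrating (2) therefore gives

$$
\lim_{Y\to\infty}\int_0^Yf(\phi_c)=c\,\phi_c(\infty)+d\int_0^\infty K\phi_c\in(0,\infty).
$$

Thus $f(\phi_c(\infty))=0$ and $\phi_c(\infty)>\theta$, so $\phi_c$ is a profile. Since $f'(1)<0$, we also get $1-\phi_c\in L^1(0,\infty)$.

By (2), $\phi_c'$ is bounded and tends to $0$ at infinity. Let $p=\phi_c'$ on $[0,\infty)$, extended by zero. Then $cp(0)=dJ*\phi_c(0)>0$ and

$$
cp'=d(J*p-p)+f'(\phi_c)p\ge-Cp .
$$

Hence $\phi_c'>0$ on $[0,\infty)$.

**Step 3: some $\phi_c$ is nonzero.** Suppose that $\phi_c\equiv0$ for all $c>0$.

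Given $c$, dominated convergence yields $n\ge2$ with $\mu\int K\psi_n<c$. Also $c\psi_n'+\Lambda\psi_n=N\psi_{n-1}\ge N\psi_n$. Choose $T$ with $\bar u(T)<M_n$. For large $R$, Lemma 4(i) applies with $V=\psi_n(ct+R-x)$, $b=ct+R$ and $a=-\infty$. It gives $\limsup h/t\le c$. Since $c$ is arbitrary and the same holds for $-g$, we have $h-g=o(t)$.

Next we show that $\max u(t,\cdot)<1$ for large $t$. The function $z=\bar u-u\ge0$ satisfies $z\ge1$ outside the range and $z_t\ge dJ*z-Cz$ inside it. Fix $t$ and put $\kappa=e^{-C}\min\{1,dj\rho/2\}$. We claim that

$$
z(s,x)\ge\kappa^n\qquad\text{for } n\le s\le t,\quad x\ge h(t)-n\rho/2 .
$$

This is clear for $n=0$. The case $n$ gives $J*z\ge j\rho\kappa^n/2$ for $x\ge h(t)-(n+1)\rho/2$ at times in $[n,t]$. If $x$ is in the range throughout $[s-1,s]$, integration over that interval gives $z(s,x)\ge\kappa^{n+1}$. Otherwise $z(s,x)\ge e^{-C}$. This proves the claim.

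Taking $n=\lceil2(h(t)-g(t))/\rho\rceil=o(t)$ gives $u\le\bar u(t)-e^{-o(t)}$ on the range. Since $\bar u-1$ decays exponentially, $\max u(t_0,\cdot)<1$ for some $t_0$.

As $u$ spreads, there is $\tau>0$ with $u(t_0+\tau,x)\ge u(t_0,x-1)$ for all $x$. Repeated comparison gives $h(t_0+n\tau)\ge h(t_0)+n$, contradicting $h=o(t)$.

**Step 4: a maximum principle.** Let $w$ be bounded, nonnegative on $(-\infty,0]$, and a $C^1$ solution of

$$
cw'=d(J*w-w)+\alpha(y)w\quad\text{on }[0,\infty),
$$

where $\alpha$ is bounded. Then:

- **(M1)** if $\alpha\le-\beta$ wherever $w<0$, then $w\ge0$;
- **(M2)** if $w\ge0$ and $w(0)>0$, then $w>0$ on $[0,\infty)$.

For (M1), suppose $\inf w=-m<0$. Wherever $w<-dm/(d+\beta)$, we have $cw'\ge-dm-(d+\beta)w>0$. So $w$ never falls below $-dm/(d+\beta)$, a contradiction. Statement (M2) follows from $cw'\ge-Cw$.

**Step 5: uniqueness.** Let $\psi$ solve (2) with values in $[0,2]$, and suppose $\psi\ge1-\delta$ on some $[R,\infty)$. We show $\psi=\phi_c$ by the sliding method. Maximality gives $\psi\le\phi_c$.

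For $\tau\ge0$, the function $w_\tau=\psi(\cdot+\tau)-\phi_c$ is of the type in Step 4. Its coefficient satisfies $\alpha(y)\le-\beta$ whenever $w_\tau(y)<0$ and $y+\tau\ge R$. By (M1), $w_R\ge0$.

Let $\tau_*$ be the least $\tau\ge0$ with $w_\tau\ge0$, and suppose $\tau_*>0$. Then $w_{\tau_*}(0)=\psi(\tau_*)>0$, so $w_{\tau_*}>0$ on $[0,\infty)$ by (M2). For slightly smaller $\tau$ we still have $w_\tau>0$ on $[0,R]$, and (M1) gives $w_\tau\ge0$. This contradiction shows that $\tau_*=0$, so $\psi=\phi_c$.

**Step 6: dependence on $c$.** Let $X=\{v\in C_b^1([0,\infty)):v(0)=0\}$, with functions extended by zero, and let $Y=C_b([0,\infty))$. Equation (2) is given by a $C^1$ map from $(0,\infty)\times X$ to $Y$. Its derivative in $\phi$ at a profile is

$$
\mathcal Lv=cv'-d(J*v-v)-f'(\phi_c)v .
$$

If $f'(\phi_c)$ is replaced by $f'(1)$, this operator is invertible by a Neumann series, because $(c\partial_y+d+|f'(1)|)^{-1}$ has norm less than $1/d$ on $Y$. Multiplication by $f'(\phi_c)-f'(1)$, which vanishes at infinity, is compact from $X$ to $Y$. So $\mathcal L$ is Fredholm of index zero.

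Suppose $\mathcal Lv=0$. Choose $R$ with $\phi_c(R)\ge1-\delta$, and let $k=\max_{[0,R]}v/p\ge0$, with $p$ as in Step 2. By (M1), $kp-v\ge0$ everywhere. If $k>0$, then (M2) makes this inequality strict on $[0,R]$, contradicting the definition of $k$. So $v\le0$, and likewise $-v\le0$. Hence $\mathcal L$ is invertible.

The implicit function theorem gives a $C^1$ curve of solutions in $X$ through $\phi_c$. Since $\phi_c(y)\ge\kappa\min\{y,1\}$ for some $\kappa>0$, nearby solutions on the curve take values in $[0,2]$. By Step 5 they are the maximal solutions. Thus $\{c:\phi_c\not\equiv0\}$ is open. By Steps 1 and 3 it is an interval $(0,c_*)$, and $c\mapsto\phi_c\in X$ is $C^1$ on it. Hence $F$ is $C^1$ and nonincreasing.

If $c_*<\infty$, then $\lim_{c\uparrow c_*}\phi_c$ is a fixed point of $\mathcal T_{c_*}$ and so vanishes. Thus $F(c)\to0$ as $c\uparrow c_*$. In all cases $c-\mu F(c)$ is negative near $0$, positive near $c_*$, and has derivative at least $1$. It therefore has a unique zero $c_0$. ∎

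## 5. Barriers with a varying speed

By the inverse function theorem, (3) defines a $C^1$ function $S$ for large $\ell$, and

$$
c_0/2\le S\le c_0,\qquad 0\le S'\le\mu K,\qquad c_0-S(\ell)=(A+o(1))\,Q(\ell)\ \text{ as }\ell\to\infty .\tag{5}
$$

Fix a solution $r$ of (3) with $2r(0)$ in this range. Write $\phi=\phi_{c_0}$ and $\omega=1-\phi$. Then $\omega$ is nonincreasing and integrable on $(0,\infty)$, and $1-\phi_c\le\omega$ for $c\le c_0$.

For $\xi=(\xi_-,\xi_+)$ put

$$
I_\xi(t)=(-r(t)-\xi_-,\ r(t)+\xi_+),
$$

$$
U_\xi(t,x)=\min\{\phi(r(t)+\xi_+-x),\ \phi(r(t)+\xi_-+x)\}.
$$

In subscripts, a number $s$ stands for the pair $(s,s)$.

**Lemma 6.** *There are $\eta_0,\Sigma>0$ with the following property. For all $B>0$ and $\eta\in(0,\eta_0]$ there is $T_0$ such that, if $T\ge T_0$, $|\xi_\pm|\le B$, and $(u,g,h)$ is any solution of (1) on $[T,\infty)$, then:*

*(+) If $[g(T),h(T)]\subset I_\xi(T)$ and $u(T,\cdot)\le U_\xi(T,\cdot)+\eta$, then $(g,h)\subset I_{\xi+\Sigma\eta}$ for $t\ge T$, and $u\le U_{\xi+\Sigma\eta}+o(1)$.*

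*(−) If $(g(T),h(T))\supset\overline{I_\xi(T)}$ and $u(T,\cdot)\ge U_\xi(T,\cdot)-\eta$, then $(g,h)\supset I_{\xi-\Sigma\eta}$ for $t\ge T$, and $u\ge U_{\xi-\Sigma\eta}-o(1)$.*

*Proof.* **Constants.** Choose $R_1$ with $\omega(R_1)\le\delta/4$. Let $p_0>0$ be the minimum of $\phi_c'(y)$ over $c\in[c_0/2,c_0]$ and $y\in[0,R_1]$. Choose $\sigma$ with

$$
\sigma p_0\ge\beta+\max_{[-2,2]}|f'|,\qquad \sigma>\mu Q(0)+\beta .
$$

Set $\Sigma=3\sigma/\beta$ and $\eta_0=\min\{\delta/4,\ c_0/(8\sigma)\}$. Write $c=c(t)=S(2r(t))$ and

$$
e(t)=C_B\,[K(r(t)/2)+\omega(r(t)/2)].
$$

The constant $C_B\ge\beta$ is chosen to dominate the constants in (8) and (9) below, which do not depend on $\eta$ or $T$. The function $e$ is nonincreasing, and it is integrable because $r'\ge c_0/2$.

Take $T_0$ so large that for $t\ge T_0$,

$$
r\ge2(B+\Sigma\eta_0),\qquad e\le2\beta\eta,\qquad \int_{t}^\infty e\le\eta,\qquad \|\phi_c-\phi\|_\infty+\omega(r/2)\le\eta .
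$$

Let $q'=e-\beta q$ with $q(T)=2\eta$, and let $z(t)=\sigma\int_T^tq$. Variation of constants gives

$$
q>0,\qquad e/\beta\le q\le2\eta,\qquad q\to0,\qquad 0\le z\le\Sigma\eta .\tag{6}
$$

**The barrier.** Let $\iota=1$ in case (+) and $\iota=-1$ in case (−). Define

$$
b=r+\xi_++\iota z,\qquad a=-r-\xi_--\iota z,\qquad L=b-a,
$$

$$
\phi_1=\phi_c(b-x),\qquad \phi_2=\phi_c(x-a),\qquad W=\phi_1+\phi_2-1,\qquad V=W+\iota q .
$$

Then $b'=-a'=c+\iota\sigma q>0$, $L\ge r$, and $|L-2r|\le2(B+\Sigma\eta_0)$.

For every $x\in\mathbb R$, one of $b-x$ and $x-a$ is at least $r/2$. Hence

$$
0\le\min\{\phi_1,\phi_2\}-W=1-\max\{\phi_1,\phi_2\}\le\omega(r/2).\tag{7}
$$

In particular, $-\omega(r/2)\le W\le0$ outside $(a,b)$. By (6) and (7), $V\ge0$ when $\iota=1$, and $V\le0$ at $x=a,b$ when $\iota=-1$.

**The equation.** Let $\phi_1',\phi_2'$ denote $\phi_c'$ evaluated at $b-x$ and $x-a$. On $[a,b]$, equation (2) gives

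$$
c(\phi_1'+\phi_2')=d(J*W-W)+f(\phi_1)+f(\phi_2).
$$

Therefore, for some $\zeta$ between $W$ and $V$,

$$
\iota\mathcal R=\sigma q(\phi_1'+\phi_2')+q'-f'(\zeta)q+dq\Big(1-\int_a^bJ(x-y)\,dy\Big)+\iota E,
$$

where

$$
E=c'(t)(\partial_c\phi_1+\partial_c\phi_2)+d\int_{\mathbb R\setminus[a,b]}J(x-y)W(t,y)\,dy+f(\phi_1)+f(\phi_2)-f(W).
$$

By (5), $0\le c'(t)\le2\mu c_0K(2r)$. By Step 6, $\partial_c\phi_c$ is uniformly bounded for $c\in[c_0/2,c_0]$. By (7) and $f(1)=0$, the rest of $E$ is $O(\omega(r/2))$. Thus

$$
|E|\le e .\tag{8}
$$

It follows that $\iota\mathcal R\ge q\,[\sigma(\phi_1'+\phi_2')-\beta-f'(\zeta)]$.

If both $b-x$ and $x-a$ exceed $R_1$, then $|\zeta-1|\le\delta$, so $f'(\zeta)\le-\beta$. Otherwise $\phi_1'+\phi_2'\ge p_0$. In both cases $\iota\mathcal R\ge0$.

**The boundary conditions.** Substituting $y=b-x$,

$$
\int_a^bK(b-x)W\,dx=F(c)-Q(L)+\int_L^\infty K(1-\phi_c)\,dy-\int_0^LK(y)\,[1-\phi_c(L-y)]\,dy .
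$$

With $\|\omega\|_1=\int_0^\infty\omega$, the first integral on the right is at most $K(L)\|\omega\|_1$. Splitting the second at $L/2$ bounds it by $Q(0)\,\omega(L/2)+K(L/2)\|\omega\|_1$. Also $|Q(L)-Q(2r)|\le2(B+\Sigma\eta_0)K(r)$. Since $c=\mu[F(c)-Q(2r)]$ by (3), we get

$$
\Big|\,c-\mu\int_a^bK(b-x)W\,dx\,\Big|\le e .\tag{9}
$$

Hence $\iota\mathcal B_+\ge(\sigma-\mu Q(0))q-e>0$ by (6). By symmetry about the midpoint of $[a,b]$, we have $\mathcal B_-=\mathcal B_+$.

**Conclusion.** At time $T$ we have $|W-U_\xi|\le\eta$ and $q=2\eta$, so Lemma 4 applies. The assertions now follow from (6), (7) and $\|\phi_{c(t)}-\phi\|_\infty\to0$. ∎

## 6. Proof of Theorem 2(b) and (c)

**Step 1: trapping.** We use Lemma 6 with $\xi=0$ and $\eta=\eta_0$.

Choose $t_1$ with $\bar u(t_1)\le1+\eta_0/2$. Then choose $T\ge T_0$ with $U_0(T,\cdot)\ge1-\eta_0/2$ on $[g(t_1),h(t_1)]$. Part (+) applies to the time translate $u(t-T+t_1,\cdot)$.

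By spreading, there is $t_2$ with $u(t_2,\cdot)\ge1-\eta_0$ on $\overline{I_0(T_0)}$. Part (−) applies to $u(t-T_0+t_2,\cdot)$.

A time translation changes $r$ by a bounded amount. So there is $B_0$ such that, for large $t$,

$$
I_{-B_0}\subset(g,h)\subset I_{B_0},\qquad U_{-B_0}-o(1)\le u\le U_{B_0}+o(1).\tag{10}
$$

**Step 2: the best upper shift.** Let $\Xi$ be the set of real $\xi$ such that

$$
h\le r+\xi+o(1)\quad\text{and}\quad u(t,x)\le\phi(r+\xi-x)+o(1).
$$

By (10) and the Lipschitz continuity of $\phi$, the set $\Xi$ has a least element $\xi^*\in[-B_0,B_0]$. From now on put

$$
b=r+\xi^*,\qquad v=\phi(b-x),\qquad w=v-u,\qquad \Delta=b-h .
$$

Then $w\ge-o(1)$ and $\Delta\ge-o(1)$.

For $x<b(t)$ we have $v_t=d(J*v-v)+f(v)+o(1)$, since $b'\to c_0$. For every $x$ and almost every $t$ we have $u_t\le d(J*u-u)+f(u)$, with equality inside the range. Using $|w|\le w+o(1)$, we obtain

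$$
w_t\ge dJ*w-Cw-o(1)\qquad\text{for }x<b(t).\tag{11}
$$

Next, $c_0=\mu\int_{\mathbb R}K(b-x)v\,dx$ and $\int_{\mathbb R}|K(b-x)-K(h-x)|\,dx=|\Delta|$. Hence

$$
\Delta'=\mu\int_{\mathbb R}K(b-x)w\,dx+O(|\Delta|)+o(1).\tag{12}
$$

For large $t$, $w$ vanishes on $x\ge b+1$. Since $K\in L^1(-1,\infty)$, the negative part of $w$ contributes only $o(1)$ to the integral in (12).

**Step 3: for every $R>0$, $\int_{b-R}^{b}|w|\,dx\to0$.** Suppose instead that this integral has a positive lower bound along times $s=s_n\to\infty$. Enlarging $R$, we may assume that

$$
R\ge\rho,\qquad \phi'\le\frac1{4\Sigma}\ \text{ on }[R-1,\infty).
$$

Put $\tau=\min\{\frac12,\rho/(4c_0)\}$ and $T=s+2\tau$, so that $b(T)-b(s)\le\rho/2$. Below, $n$ is large, and $\kappa,\kappa_i$ are positive constants independent of $n$.

By (11) and Lemma 5, $w\ge\kappa_1$ on $[s+\tau,T]\times[b(s)-R,b(s)]$. Recall that $J\ge j$ on $[-\rho,\rho]$, and hence $K>0$ on $[0,\rho)$. So for $t\in[s+\tau,T]$,

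$$
\int_{\mathbb R}K(b-x)w\,dx\ge\kappa_2,\qquad J*w\ge\kappa_2\ \text{ on }[b(s),b(t)].
$$

By (12), $\Delta'\ge\mu\kappa_2-C\Delta-o(1)$ on this time interval, so $\Delta(T)\ge\kappa_3$.

Any $x\in[b(s),h(T)]$ therefore satisfies $x<b(t)$ for $t>T-\kappa_3/c_0$. Integrating (11) over the time interval of length $\min\{\tau,\kappa_3/c_0\}$ ending at $T$ gives $w(T,x)\ge\kappa_4$. Altogether,

$$
\Delta(T)\ge\kappa,\qquad w(T,\cdot)\ge\kappa\ \text{ on }[b(s)-R,\,h(T)].
$$

Fix $\varepsilon\in(0,\min\{1,\kappa\})$, independent of $n$, with $\varepsilon\|\phi'\|_\infty\le\kappa$ and $\eta:=\varepsilon/(2\Sigma)\le\eta_0$. Then $h(T)<b(T)-\varepsilon$, and

$$
u(T,x)\le\phi(b(T)-\varepsilon-x)\qquad\text{for }x\ge b(s)-R .
$$

For $x<b(s)-R$, the choice of $R$ gives

$$
u(T,x)\le v(T,x)+o(1)\le\phi(b(T)-\varepsilon-x)+\eta/2+o(1).
$$

Together with (10), this shows that Lemma 6(+) applies for large $n$, with $B=B_0+1$ and $\xi=(B_0+1,\ \xi^*-\varepsilon)$. It yields

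$$
\xi^*-\varepsilon+\Sigma\eta=\xi^*-\varepsilon/2\in\Xi,
$$

contradicting the minimality of $\xi^*$.

**Step 4: convergence.** The function $\Delta$ is bounded, and when $\Delta>0$ we have $\int_h^bw\,dx=\int_0^\Delta\phi$. So Step 3 gives $\Delta\to0$, that is, $h-r\to\xi^*$.

The function $w$ is bounded, and $|w|=o(1)$ on $x\ge b$. Step 3 and (12) thus give $\Delta'\to0$, so $h'\to c_0$. Step 3 also gives $J*w\to0$ uniformly on $|x-b(t)|\le R$, for each $R$.

Fix $R$. We estimate $w$ in three regions.

- For $x\ge\min\{b,h\}$, we have $-o(1)\le w\le v\le\|\phi'\|_\infty|\Delta|=o(1)$.
- Let $b(t)-R\le x<\min\{b,h\}(t)$. The increasing function $\min\{b,h\}$ reached $x$ at a time $s$ with $t-s\le2R/c_0+1$. By the first case, $w(s,x)=o(1)$. On $(s,t)$ the equations for $u$ and $v$ give $|w_t|\le C|w|+o(1)$. By Gronwall's inequality, $w(t,x)=o(1)$.
- For $0\le x\le b-R$, (10) gives $-o(1)\le w\le1-u\le\omega(R-2B_0)+o(1)$.

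Letting $R\to\infty$ gives $\sup_{x\ge0}|w|\to0$. Since $\Delta\to0$, this proves the statements of (b) on the right half-line. The reflection $x\mapsto-x$ gives those on the left.

**Proof of (c).** By (3),

$$
c_0t-r(t)=-r(0)+\int_{2r(0)}^{2r(t)}\frac{c_0-S(\ell)}{2S(\ell)}\,d\ell .
$$

By (5), the integrand equals $(\frac A{2c_0}+o(1))Q(\ell)$ as $\ell\to\infty$. Since $\int_0^\infty Q=\frac12\int_0^\infty x^2J$, the integral converges exactly when the second moment is finite.

Otherwise it is asymptotic to $\frac A{2c_0}\int_0^{2r(t)}Q$. Here $r(t)$ may be replaced by $c_0t$, because $r\sim c_0t$ and $\ell\mapsto\int_0^\ell Q$ is increasing and concave. Now apply (b). ∎

## 7. Proof of Theorem 3

The function $P$ is concave, subadditive and strictly increasing, with $P(\infty)=\infty$ and $P(x)=o(x)$.

**Upper bound.** The function $H=\max\{h,-g\}$ satisfies $H'\le\mu\bar u(t)P(2H)$ almost everywhere. Hence $\int_1^{2H}d\ell/P\le(2\mu+o(1))\,t$.

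**A growth estimate.** Fix $0<\varepsilon<\min\{\frac15,\frac1{2k+2}\}$. We claim that there are $D,C$ such that, for $0<\eta\le1$,

$$
u(s,\cdot)\ge\eta\ \text{ on }[x-D,x+D]\quad\Longrightarrow\quad u(t,x)\ge1-\varepsilon\ \text{ for }t\ge s+C(1+|\log\eta|).\tag{13}
$$

Take a KPP minorant of $f$ from Section 3 whose positive zero exceeds $1-\varepsilon$. Consider the equation with this reaction on the fixed interval $[x-D,x+D]$, with the convolution restricted to that interval. Then $u$ is a supersolution.

By [1, Propositions 3.5 and 3.6], for large $D$ the principal eigenvalue $\lambda_1$ of the linearization at zero is positive. Moreover, positive solutions converge uniformly to a steady state whose value at the centre exceeds $1-\varepsilon$.

Let $\varphi$ be the positive eigenfunction with maximum $1$. Then $\eta e^{\lambda_1(t-s)/2}\varphi$ is a subsolution as long as its maximum is below a fixed small constant. So $u$ exceeds a fixed multiple of $\varphi$ after a time $O(1+|\log\eta|)$. A further time independent of $\eta$ then suffices. This proves (13).

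**Lower bound.** Let $z_0$ be large. By spreading, there is $t_0$ with $u\ge1-\varepsilon$ on $[-z_0,z_0]$ for all $t\ge t_0$. Let

$$
z'=\mu(1-5\varepsilon)P(2z),\qquad z(t_0)=z_0,
$$

and define $R_n,z_n,t_n$ by

$$
P(R_n)=\varepsilon P(2z_n),\qquad z_{n+1}=z_n+R_n/2,\qquad z(t_n)=z_n .
$$

The $R_n$ increase, and $R_0\to\infty$ as $z_0\to\infty$. Concavity gives $R_n\le2\varepsilon z_n$, and

$$
t_{n+1}-t_n\ge\frac{R_n}{2\mu P(2z_{n+1})}\ge\frac{\varepsilon R_n}{4\mu P(R_n)}.\tag{14}
$$

In particular $t_n\to\infty$. We prove by induction that

$$
\min\{h,-g\}>z\ \text{ on }[t_0,t_n],\qquad u\ge1-\varepsilon\ \text{ for }t\ge t_n,\ |x|\le z_n-R_n .\tag{15}
$$

This holds for $n=0$. Assume it for $n$. If $h=z$ for the first time at some $t\in(t_n,t_{n+1}]$, then at that time subadditivity gives

$$
h'\ge\mu(1-\varepsilon)\,[P(2z-2R_n)-P(2R_n)]\ge\mu(1-\varepsilon)(1-4\varepsilon)P(2z)>z',
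$$

which is impossible. The same argument applies to $-g$.

Since $(k+1)R_n\le z_n$, (15) gives $J*u\ge\frac12\int_{R_n}^{kR_n}J$ for $|x|\le z_n$ and $t\ge t_n$. Hence

$$
u(t_n+1,\cdot)\ge\kappa\int_{R_n}^{kR_n}J\quad\text{on }[-z_n,z_n],
$$

with $\kappa>0$ independent of $n$ and $z_0$. If $z_0$ is large enough, independently of $n$, then (4), (13) and (14) give $u\ge1-\varepsilon$ for $t\ge t_{n+1}$ and $|x|\le z_n-D$. Finally,

$$
z_{n+1}-R_{n+1}\le z_n-R_n/2\le z_n-D .
$$

This completes the induction.

Thus $h,-g>z$ for all $t\ge t_0$, while $\int_{2z_0}^{2z(t)}d\ell/P=2\mu(1-5\varepsilon)(t-t_0)$. Since $\varepsilon$ can be arbitrarily small, the theorem follows. ∎
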